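# Hexagon–dipole instability in driven condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pancake-shaped Bose–Einstein condensate with a modulated scattering length forms star-shaped patterns with $l=2,\dots,7$ corners. Only the hexagon is unstable, and it gives way to a dipole-like motion. We derive a mechanism that accounts for both features. Using the exact mean-field equation of state of the 2D–3D crossover, we prove that the hexagon is the only one of these surface modes that can share its hydrodynamic frequency with another mode. Its partner is a dipolar compression mode, and the two frequencies necessarily cross. We then derive the nonlinear amplitude equations of a polytropic superfluid at the crossing. The hexagon is unstable throughout its resonance tongue, whereas the dipolar pattern and the other five polygons are stable. For a strictly two-dimensional condensate, and for shallow water, the same instability strikes the heptagon.

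## 1 Introduction

A periodically driven fluid amplifies the modes whose frequencies lie near half the driving frequency. Linear theory therefore predicts which pattern appears first. Whether that pattern survives depends on the rest of the spectrum and on nonlinear mode coupling. Atomic condensates are well suited to this question, and the experiments have been reviewed by Kwon and Choi [1].

Kwon and colleagues observed regular polygons on the rim of a driven $^7$Li condensate and described their onset by a Mathieu equation [2]. The hexagon alone was destroyed by an emerging dipole motion, both in the experiment and in three-dimensional Gross–Pitaevskii simulations. Liu and Wang found similar polygons in vibrated water [3], and the review attributes the fragile hexagon to generic mode competition [1]. Studies of binary [4,5] and dipolar [6] condensates have extended the Floquet analysis of individual surface modes. To our knowledge, none of these works explains why $l=6$ is singled out. The dipole motion is also puzzling, because in a harmonic trap the center of mass is insensitive to interactions [7].

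In this article, we establish three results. We set the atomic mass and the radial trap frequency to one, and write $\omega_{km}$ for the frequency of the mode with $k$ radial nodes and angular momentum $\pm m$. The surface modes have $\omega_{0l}^2=l$.

**I.** Throughout the 2D–3D crossover, the hydrodynamic frequencies obey

$$2m+3<\omega_{1m}^2<3m+4,\qquad \omega_{2m}^2\ge 3m+8. \tag{1}$$

For $2\le l\le7$, the only possible degeneracy of a surface mode with another mode is therefore $\omega_{06}=\omega_{11}$. It does occur at some value of the chemical potential.

**II.** For the equation of state $\mu\propto n^\gamma$, the degeneracy lies at $\gamma=3/4$. There the saturated hexagon is unstable in its entire resonance tongue. The patterns $l=2,3,4,5,7$ and the dipolar $(1,1)$ pattern are stable.

**III.** At $\gamma=1$, the heptagon is unstable to the $(1,1)$ mode in its entire tongue.

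Result I is exact within hydrodynamics and the local density approximation. Results II and III concern linear stability in the leading-order amplitude equations, for weak driving and a weak damping common to all modes.

We build on several known ideas. Competition between nearly degenerate Faraday modes was studied by Ciliberto and Gollub and by Meron and Procaccia [8]. Our stability test follows the theory of parametric waves of Zakharov, L'vov and Starobinets [9], and Fujii and colleagues used related equations for uniform condensates [10]. The spectra in the two limits of the crossover, and for polytropes, are also known [11].

## 2 Collective modes of a pancake condensate

When the axial confinement is much tighter than the radial one, the column density $n$ and the velocity potential $\phi$ obey

$$\partial_tn+\nabla\cdot(n\nabla\phi)=0,\qquad \partial_t\phi+\tfrac12|\nabla\phi|^2+\tfrac12r^2+\mu(n)=\text{const}. \tag{2}$$

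Here $\mu(n)$ is the chemical potential of a uniform slab, measured from the axial zero-point energy. The pressure is $P=\int n\,d\mu$, and the adiabatic index is $\Gamma=d\ln P/d\ln n$. We first bound $\Gamma$ and then use it to locate the modes.

### 2.1 Equation of state in the dimensional crossover

In axial oscillator units, the energy per atom of the slab is

$$E(u)=\min_{\int\chi^2=1}\frac12\int\left(\chi'^2+z^2\chi^2+u\chi^4\right)dz ,$$

where $u=4\pi an$ and $a$ is the scattering length. Since $P=nuE'$, we have $\Gamma=2+uE''/E'$. We will show that

$$\tfrac32<\Gamma<2,\qquad \lim_{u\to0}\Gamma=2,\qquad \limsup_{u\to\infty}\Gamma\le\tfrac53 . \tag{3}$$

Let $\rho=\chi^2$ and $p=-\chi'/\chi$. Differentiating the Gross–Pitaevskii equation gives

$$(\rho p')'=-2\rho\,(z-2u\rho p).$$

The ground state is even and nonincreasing in $|z|$, so $p\ge0$ for $z\ge0$ and $p'(0)\ge0$. A zero of $p$ at $z>0$ would be a minimum with $p''=-2z<0$, so $p>0$ there.

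We claim that $p'\ge0$. Otherwise, take a maximal interval in $z>0$ on which $p'<0$. The function $\rho p'$ vanishes at both ends, including an end at infinity. Its derivative must therefore be negative at some point and positive at a later one. But on this interval

$$(z/p-2u\rho)'=1/p-zp'/p^2+4u\rho p>0,$$

so $(\rho p')'$ can only change sign from positive to negative. This contradiction proves the claim.

Every norm-preserving variation of $\rho$ is generated by a displacement $z\to z+t\xi(z)$. With $j=1+t\xi'$, the displaced energy is

$$\frac12\int\rho\left[\frac{(p+j'/2j)^2}{j^2}+(z+t\xi)^2+\frac{u\rho}{j}\right]dz .$$

After one integration by parts, its second derivative at $t=0$ is

$$H=\int\rho\left[\xi^2+u\rho\,\xi'^2+\tfrac32p'\xi'^2+\tfrac14\xi''^2\right]dz .$$

The displacement changes $E'=\frac12\int\rho^2$ by $-tJ$, where $J=\frac12\int\rho^2\xi'$. Second-order perturbation theory then gives $E''=-\max_\xi J^2/H$.

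The Cauchy–Schwarz inequality and $p'\ge0$ imply

$$J^2\le\tfrac12E'\int\rho^2\xi'^2<\frac{E'H}{2u},$$

and hence $\Gamma>3/2$.

For the upper bound, choose $\xi=z$. Let $K$ be the kinetic energy and $I=uE'$ the interaction energy. The virial relation $\langle z^2\rangle=2K+I$ gives $H=3I+8K$, so

$$\Gamma\le2-\frac{I}{3I+8K}<2 .$$

In the Thomas–Fermi limit $u\to\infty$ we have $K/I\to0$. For $u\to0$, regular perturbation theory gives $uE''/E'\to0$. This completes the proof of Eq. (3).

### 2.2 The hexagon and its dipolar partner

Set $x=r^2/2$. The equilibrium profile satisfies $\mu(n)=\mu_0-x$ on $0\le x\le\mu_0$. Thus $P'=-n$ and $n'=-n/c_s^2$, where $c_s^2=\Gamma P/n$ and primes now denote $d/dx$.

For a perturbation $\delta\mu=r^me^{im\theta}f(x)$, Eq. (2) becomes

$$(\omega^2-m)f=-\frac{2c_s^2}{nx^m}\left(nx^{m+1}f'\right)' .$$

A constant $f$ is the surface mode. For the other modes, we differentiate and set $G=f'$. We then multiply by $nx^{m+1}G$ and integrate by parts. The boundary terms vanish, and we obtain

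$$\omega^2+m=\frac{2\int\Gamma Px^m\,[xG'+(m+1)G]^2\,dx}{\int nx^{m+1}G^2\,dx}. \tag{4}$$

The successive min–max values of this quotient give $k=1,2,\dots$. Variational principles of this form are familiar from stellar pulsation theory [12]. Using $P'=-n$ once more,

$$\int Px^m[xG'+(m+1)G]^2=(m+1)\int nx^{m+1}G^2+\int Px^{m+2}G'^2 . \tag{5}$$

Equations (3)–(5) give $\omega_{1m}^2+m>3(m+1)$. The trial function $G=1$ gives

$$\omega_{1m}^2+m\le2(m+1)\frac{\int\Gamma Px^m}{\int Px^m}<4(m+1). \tag{6}$$

For $k=2$, consider $y=x-(m+2)P/n$. It is negative at the center and positive at the edge, and

$$y'=1+(m+2)(1-1/\Gamma)>(m+5)/3 .$$

Let $x_*$ be its zero and put $G_0=x-x_*$. Then $y/G_0>(m+5)/3$ and $-(Px^{m+2}G_0')'=nx^{m+1}y$. Every $G$ that vanishes at $x_*$ therefore satisfies

$$\int Px^{m+2}G'^2=\int nx^{m+1}\frac{y}{G_0}G^2+\int Px^{m+2}G_0^2\left[\left(\frac{G}{G_0}\right)'\right]^2\ge\frac{m+5}{3}\int nx^{m+1}G^2 .$$

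Under this single constraint, the quotient (4) is at least $4m+8$. The min–max principle completes the proof of Eq. (1).

In particular, $3<\omega_{10}^2<4$ and $5<\omega_{11}^2<7$. All other modes with radial nodes have $\omega^2>7$. The only integer in these two intervals is 6.

As $\mu_0\to0$, we have $\Gamma\to2$ uniformly, so $\omega_{11}^2\to7$. As $\mu_0\to\infty$, the dilute edge has vanishing weight in Eq. (6), so $\limsup\omega_{11}^2\le17/3$. By continuity, $\omega_{11}^2=6$ at an intermediate $\mu_0$. This proves Result I.

The $(1,1)$ mode is orthogonal to the sloshing mode $(0,1)$ and leaves the center of mass at rest. It can thus be amplified even though the center-of-mass motion cannot.

## 3 Amplitude equations for star-shaped patterns

A degeneracy does not by itself make the hexagon unstable, since a saturated pattern can push its competitor out of resonance. To decide the competition, we adopt the polytropic model $\mu\propto(an)^\gamma$. It is exact in the 2D limit ($\gamma=1$) and in the 3D Thomas–Fermi limit ($\gamma=2/3$), and is an interpolation between them.

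### 3.1 Removing the breathing motion

Let $a=a_{\rm bg}(1+\epsilon_a\cos\Omega t)$. We apply the scaling transformation [13]

$$\mathbf r=b\tilde{\mathbf r},\qquad n=\tilde n/b^2,\qquad \phi=\frac{\dot b}{2b}r^2+\tilde\phi,\qquad d\tilde t=dt/b^2,$$

where $b$ is the periodic solution of $\ddot b+b=(a/a_{\rm bg})^\gamma b^{-1-2\gamma}$ near $b=1$.

Equation (2) keeps its form, with the trap and the undriven chemical potential both multiplied by

$$g=(a/a_{\rm bg})^\gamma b^{2-2\gamma}=1+\epsilon\cos\Omega\tilde t+O(\epsilon^2),\qquad \epsilon=\gamma\epsilon_a\frac{\Omega^2-4}{\Omega^2-2-2\gamma}. \tag{7}$$

For $\gamma=1$, these are the nonlinear shallow-water equations in a paraboloid under a time-dependent gravity $g$.

We drop the tildes, scale the cloud radius to one, and write $s=r^2$. Eliminating the density and adding a damping rate $\nu=O(\epsilon)$ gives

$$\partial_t(\phi_t/g)+2\nu\phi_t+L\phi=-\partial_t|\nabla\phi|^2-\gamma\phi_t\nabla^2\phi-\tfrac12\nabla\phi\cdot\nabla|\nabla\phi|^2-\tfrac\gamma2|\nabla\phi|^2\nabla^2\phi, \tag{8}$$

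where $L=\mathbf r\cdot\nabla-\frac\gamma2(1-s)\nabla^2$. We have set $g=1$ in the nonlinear terms, which is accurate to the order needed for $\phi=O(\epsilon^{1/2})$.

All calculations close on polynomials. With $\zeta=re^{i\theta}$ and $e_{ab}=\zeta^a\bar\zeta^b$,

$$\begin{gathered}\nabla e_{ab}\cdot\nabla e_{cd}=2(ad+bc)\,e_{a+c-1,b+d-1},\qquad \nabla^2e_{ab}=4ab\,e_{a-1,b-1},\\ Le_{ab}=(a+b+2\gamma ab)\,e_{ab}-2\gamma ab\,e_{a-1,b-1}.\end{gathered} \tag{9}$$

The mode $(k,m)$ is a polynomial of degree $2k+m$ with

$$\omega_{km}^2=m+2k+2\gamma k(k+m). \tag{10}$$

The modes are orthogonal with weight $(1-s)^{1/\gamma-1}$. Its moments $M_j=\langle s^j\rangle$ obey $M_{j+1}/M_j=(j+1)/(j+1+1/\gamma)$.

The surface mode is $F=\zeta^l$. The dipolar mode is $V=\zeta(s-c)$, with $c=2\gamma/(1+2\gamma)$ and $\omega_{11}^2=3+4\gamma$. The two are degenerate for $(\gamma,l)=(3/4,6)$ and $(1,7)$.

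### 3.2 Weakly nonlinear expansion

Put $\omega=\sqrt l$, $\delta=\omega-\Omega/2$ and $d=\omega_{11}-\omega$. Near a degeneracy, both $\delta$ and $d$ are $O(\epsilon)$, and we write

$$\phi=\sqrt{2\omega}\,\left(A_+F+A_-\bar F+B_+V+B_-\bar V\right)e^{-i\Omega t/2}+\text{c.c.}+O(\epsilon).$$

Away from a degeneracy, the $B_\pm$ are omitted.

We project Eq. (8) onto these modes at order $\epsilon^{3/2}$. Conservation of angular momentum leaves

$$\begin{aligned}i\dot A_\pm={}&(\delta-i\nu)A_\pm+(h+SB_+B_-)\bar A_\mp\\&+\left(T_1|A_\pm|^2+T_2|A_\mp|^2+U_1|B_\pm|^2+U_2|B_\mp|^2\right)A_\pm,\\ i\dot B_\pm={}&(\delta+d-i\nu)B_\pm+(h+\kappa SA_+A_-)\bar B_\mp\\&+\left(T_1'|B_\pm|^2+T_2'|B_\mp|^2+\kappa U_1|A_\pm|^2+\kappa U_2|A_\mp|^2\right)B_\pm.\end{aligned} \tag{11}$$

The pump $h=\epsilon\omega/4$ is the same for both modes, and its sign is fixed by the choice of time origin. The undamped flow is Hamiltonian, so the cross terms in the two equations differ only by the ratio of the mode norms, $\kappa=M_l/(M_3-cM_2)$. Besides $S$, we need only the sums $T=T_1+T_2$, $T'=T_1'+T_2'$ and $U=U_1+U_2$.

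To find them, take three factors $f_ie^{-i\sigma_i\omega t}$ with $\sigma_i=\pm1$ and $\sigma_1+\sigma_2+\sigma_3=1$. For the pair $(1,2)$, define $\Sigma=\sigma_1+\sigma_2$ and $D=\nabla f_1\cdot\nabla f_2$. The quadratic terms of Eq. (8) generate the potential $(i/\omega)Ye^{-i\Sigma\omega t}$, where

$$(L-\Sigma^2l)\,Y=l\left[2\Sigma D+\gamma\left(\sigma_1f_1\nabla^2f_2+\sigma_2f_2\nabla^2f_1\right)\right]. \tag{12}$$

This potential and the cubic terms together contribute $-Ce^{-i\omega t}$ to the right-hand side of Eq. (8), with

$$C=\nabla f_3\cdot\nabla(2Y+D)+\gamma\left[(\Sigma Y+D)\nabla^2f_3+\sigma_3f_3\nabla^2Y\right]. \tag{13}$$

Each coefficient in Eq. (11) is the projection of $C$, summed over the three choices of pair. The sum is halved when two factors are identical.

A spatially uniform part of $\phi_t$, which fixes the atom number, does not contribute. It multiplies $\nabla^2F=0$ or $\nabla^2V=8\zeta$, and $\zeta$ is orthogonal to $V$.

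The expansion requires that no harmonic be driven resonantly. Quadratic sources have degree at most $2l-2$, and cubic sources at most $3l-4$. Surface modes with squared frequency $4l$ or $9l$ exceed these degrees. At $\gamma=3/4$ and $2\le l\le7$, Eq. (10) leaves the following candidates:

- $\omega_{km}^2=4l$ for $(l;k,m)=(4;1,5)$.
- $\omega_{km}^2=9l$ for $(2;2,2)$, $(4;1,13)$, $(4;3,3)$ and $(6;2,11)$.

All of them have too high a degree to be driven. For $(\gamma,l)=(1,7)$ the only candidate is $(k,m)=(1,8)$, which is orthogonal to the corresponding source $\zeta^8$.

### 3.3 The nonlinear coefficients

The projection of $\zeta^ls^j$ onto $F$ is $\pi_j=M_{l+j}/M_l$. Only the pairs $(F,\bar F)$ contribute to the self-interaction, and they have $D=2l^2s^{l-1}$. Writing $Y=\sum_jy_js^j$ for $\Sigma=2$, Eqs. (12) and (13) give

$$T=12l^3(l-1)\pi_{l-2}+\sum_{j=1}^{l-1}4j(l-\gamma j)\,\pi_{j-1}\,y_j, \tag{14}$$

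$$y_{l-1}=\frac{8l^3}{\omega_{l-1,0}^2-4l},\qquad y_{j-1}=\frac{2\gamma j^2\,y_j}{\omega_{j-1,0}^2-4l}.$$

All coefficients below are rational numbers, quoted after rounding. At $\gamma=3/4$ we find:

| $l$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $T$ | 24.9 | 200 | 329 | 4713 | 2526 | 2192 |

For $(\gamma,l)=(1,7)$, the value is $T=7703$.

As a check, Eq. (14) gives $T=32(1+\gamma)/(3-\gamma)$ for $l=2$. At $\gamma=2/3$, this is a relative frequency shift of $5/28$ times the squared relative amplitude of the radii. It agrees with the pancake limit of the quadrupole shift of Dalfovo, Minniti and Pitaevskii [14].

For the cross terms, the three factors are $F$, $V$ and $\bar V$, with

$$\nabla F\cdot\nabla V=2l\zeta^{l+1},\quad \nabla F\cdot\nabla\bar V=2l\zeta^{l-1}(2s-c),\quad \nabla V\cdot\nabla\bar V=10s^2-8cs+2c^2 .$$

The next table lists $Y$, up to a constant, and the projection of $C$ onto $F$. Superscripts give the signs $\sigma_i$.

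| | Pair | $Y$ for $(3/4,6)$ | $C$ | $Y$ for $(1,7)$ | $C$ |
|---|---|---|---|---|---|
| 1 | $F^+V^+$ | $-\frac{324}{17}\zeta^7$ | −526.53 | $-\frac{112}{5}\zeta^8$ | −766.58 |
| 2 | $F^+V^-$ | $\frac{36}{7}\zeta^7$ | 397.44 | $7\zeta^8$ | 597.33 |
| 3 | $F^-V^+$ | $-Y_2$ | 86.40 | $-Y_2$ | 99.56 |
| 4 | $F^+\bar V^+$ | $\zeta^5\left(\frac{8613}{190}-\frac{153}{2}s\right)$ | −563.23 | $\zeta^6\left(\frac{3332}{33}-140s\right)$ | −764.77 |
| 5 | $F^+\bar V^-$ | $\zeta^5\left(\frac{81}{20}+\frac94s\right)$ | 445.32 | $\zeta^6\left(\frac{196}{33}+\frac{28}{11}s\right)$ | 656.16 |
| 6 | $F^-\bar V^+$ | $-Y_5$ | 153.72 | $-Y_5$ | 190.06 |
| 7 | $V^+\bar V^+$ | $\frac{20448}{1435}s-\frac{156}{7}s^2$ | −230.68 | $\frac{35}{2}s-\frac{49}{2}s^2$ | −276.89 |
| 8 | $V^\pm\bar V^\mp$ | 0 | 144.00 | 0 | 174.22 |

The coefficients are $U_1=C_1+C_5+C_8$, $U_2=C_2+C_4+C_8$ and $S=C_3+C_6+C_7$. With $\alpha=\kappa U/T$ and $\beta=\kappa S/T$, we obtain:

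| $(\gamma,l)$ | $U$ | $S$ | $\kappa$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|
| $(3/4,6)$ | 41.0 | 9.44 | $6075/1672$ | 0.0590 | 0.0136 |
| $(1,7)$ | 70.6 | 12.73 | $9/2$ | 0.0412 | 0.0074 |

Projecting the triples $(V,F,\bar F)$ directly onto $V$ provides an independent check. For the hexagon it gives $228.1$, $-79.2$ and $34.3$, which match $\kappa U_1$, $\kappa U_2$ and $\kappa S$. The heptagon values $287.1$, $30.5$ and $57.3$ match as well.

It remains to find $T'$ at $\gamma=3/4$. The projections of $\zeta$, $\zeta s$ and $\zeta s^2$ onto $V$ are $0$, $1$ and $9/8$. The pair $V^+V^+$ has $D=4\zeta^2(2s-c)$ and $Y=\zeta^2\left(\frac{13752}{1705}-\frac{528}{31}s\right)$, and contributes $-219.90$. The pairs $V^+\bar V^+$, $V^+V^-$ and $V^\pm\bar V^\mp$ contribute $-235.06$, $117.60$ and $120.90$. Hence

$$T'=-\tfrac12(219.90)-235.06+117.60+2(120.90)=14.39 .$$

## 4 Stability of the saturated patterns

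### 4.1 Polygons without a partner

Let $h>\nu>0$ and $q=\sqrt{h^2-\nu^2}$. The circular cloud is unstable in the tongue $|\delta|<q$. Since $T>0$, Eq. (11) has a unique steady polygon there, up to rotation. It satisfies $A_+=A_-=A$ and

$$X\equiv T|A|^2=q-\delta\in(0,2q),\qquad h\bar A/A=-q+i\nu . \tag{15}$$

Perturbations symmetric in $A_\pm$ have growth rates $-\nu\pm\sqrt{\nu^2-4qX}$, whose real parts are negative. The antisymmetric perturbations are the neutral rotation and the imbalance $|A_+|^2-|A_-|^2$, which decays at the rate $2\nu$.

We next consider the modes omitted from Eq. (11), at $\gamma=3/4$ and fixed atom number. Resonant terms that transfer quanta between these modes conserve their total number and cannot overcome the damping. Growth at this order requires pair creation, with $\omega_a+\omega_b=\omega$ or $2\omega$.

If $\omega_a=\omega_b=\omega$, both modes are already included. Otherwise we may take $\omega_a<\omega$. All squared frequencies are rational, so squaring the resonance condition shows that $l\omega_a^2$ must be the square of a rational number.

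The available values are $\omega_a^2=1,2,3,\frac72,4,5,6$. For $l\le7$, the only solution is $l=4$ with $\omega_a=1$. This is the center-of-mass mode, which obeys a closed linear equation and is not coupled to the pattern.

The polygons $l=2,3,4,5,7$ are therefore stable.

### 4.2 From the hexagon to a dipolar pattern

For $l=6$, we linearize the equations for $B_\pm$ about Eq. (15). The squared effective pump is

$$|h+\kappa SA^2|^2=\nu^2+(q-\beta X)^2,$$

and the effective detuning is $q+d-(1-\alpha)X$. The dipolar mode grows at the rate

$$\Lambda=-\nu+\sqrt{\nu^2+(q-\beta X)^2-\left[q+d-(1-\alpha)X\right]^2}. \tag{16}$$

Inside the tongue, the polygon is thus unstable exactly when

$$(1-\alpha+\beta)X-2q<d<(1-\alpha-\beta)X. \tag{17}$$

For the hexagon this reads $0.955X-2q<d<0.927X$. At the crossing $d=0$, both inequalities hold for every $0<X<2q$. **The hexagon is unstable in its entire tongue, at any damping below the onset value $h$.**

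At the center of the tongue, $\Lambda=\sqrt{\nu^2+0.97q^2}-\nu$. This is almost the rate $h-\nu$ found without a hexagon. The hexagon is concentrated near the rim and barely affects its competitor.

The influence in the opposite direction is strong. At $d=0$, the dipolar pattern has $X'=T'|B|^2=q-\delta>0$. A hexagonal perturbation grows only if

$$\left|q+(U/T'-1)X'\right|<\left|q-(S/T')X'\right| .$$

Since $U/T'-1=1.85$ and $S/T'=0.66$, this never happens. The arguments of Section 4.1 apply to all other perturbations, so the dipolar pattern is stable. This completes Result II.

At saturation, the dipolar pattern contains $T/(\kappa T')\simeq48$ times as many quanta as the hexagon. From comparable seeds, the hexagon is therefore expected to saturate first and to be displaced later, as in the experiment [2].

### 4.3 The heptagon in two dimensions and in shallow water

Equation (17) also holds for $(\gamma,l)=(1,7)$, where $d=0$. It becomes $0.966X-2q<0<0.951X$, which is true throughout the tongue. This proves Result III.

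No interpolation of the equation of state is involved here. Which polygon falls to the dipolar mode thus depends on the equation of state.

### 4.4 Comparison with the experiment

The experiment used $N\simeq4\times10^6$ atoms, $a_{\rm bg}=138a_B$, and trap frequencies of 29.4 Hz and 725 Hz [2]. The Thomas–Fermi chemical potential is about $6\hbar\omega_z$, so the cloud lies on the 3D side of the crossover.

We can make an estimate without adjustable parameters by taking $\gamma=2/3$. To first order in the drive, two undamped tongues overlap when $\epsilon>4|\omega_a-\omega_b|/(\omega_a+\omega_b)$. Equation (7), evaluated at $\Omega=\omega_a+\omega_b$, converts this into a modulation depth:

| $l$ | 2 | 3 | 4 | 5 | **6** | 7 |
|---|---|---|---|---|---|---|
| $\omega^2$ of the nearest mode | 3 | 10/3 | 10/3 | 17/3 | **17/3** | 8 |
| $\epsilon_a$ needed for overlap | 0.67 | 0.17 | 0.29 | 0.19 | **0.089** | 0.21 |

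The experimental depth was $19/138\simeq0.14$. It exceeds the threshold for the hexagon alone, and the competitor is the dipolar mode. Patterns were already excited at amplitudes of $8$–$9a_B$, which indicates $q\gtrsim0.88h$, so the overlap survives damping.

With $q\simeq0.05$ and the 3D value $d=-0.069$, Eq. (17) covers about a third of the tongue. It reaches the center once $\omega_{11}^2\gtrsim5.76$, only 7% of the way from the 3D value to the 2D value. We have not computed this shift for the experimental cloud.

Identifying the observed dipole motion with the $(1,1)$ mode is an inference, and it can be tested directly. The motion should oscillate at half the driving frequency, about 73 Hz, rather than at 29.4 Hz. Its density perturbation should also change sign on a circle at about three quarters of the cloud radius.

## 5 Outlooks

We have traced the hexagon's exceptional status to a level crossing that every pancake condensate encounters between two and three dimensions. Lowering the atom number or tightening the axial trap should carry the cloud through this crossing and eventually move the instability to the heptagon.

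Two questions remain open. First, the dipolar mode saturates so weakly that it leaves the weakly nonlinear regime at the experimental modulation depth. Its later evolution may connect to the turbulent regimes discussed in Ref. [1].

Second, our results do not explain the unstable hexagon in water [3]. At $\gamma=1$ the hexagon has no degenerate partner, although its second harmonic resonates with the mode $\omega_{30}^2=24$. It remains to be determined whether this resonance or a finite-depth shift of the dipolar mode is responsible.
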